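\documentclass[12pt,a4paper]{amsart}

\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\Hilb}[1]{(\C^2)^{[#1]}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\title[Hilbert schemes of points and vector fields]{A product formula for the Hilbert schemes of points invariant under an arbitrary vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

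\begin{document}

\begin{abstract}
The quasihomogeneous Hilbert schemes parametrize the ideals preserved by a diagonal linear vector field on the plane. By a theorem of Buryak, Feigin and Nakajima, their Poincar\'e polynomials are generated by an infinite product. We prove a product formula for every vector field, combined with any finite group of its linear symmetries, and hence for every germ of an automorphism of the plane. The formula computes Hodge--Deligne polynomials. We show that in this generality it fails for Betti numbers.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Let $\Hilb n$ be the Hilbert scheme of ideals of colength $n$ in $\C[x,y]$. This is a smooth symplectic variety of dimension $2n$, see \cite{Nak1}; its Betti numbers were found in \cite{ES}. A vector field $v$ on the plane induces a vector field on $\Hilb n$, whose zeros are the ideals $I$ with $v(I)\subset I$.

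For $v=\alpha x\partial_x+\beta y\partial_y$ with integers $\alpha,\beta\ge0$, these zeros are the fixed points of the torus $T_{\alpha,\beta}=\{(t^\alpha,t^\beta)\}$. Let $\Gamma_m\subset SL_2(\C)$ be the diagonal subgroup of order $m$, and put $P_q^{BM}(X)=\sum_i\dim H_i^{BM}(X;\mathbb Q)\,q^{i/2}$. Buryak, Feigin and Nakajima \cite{BFN} proved the following result, whose coprime case had been obtained in \cite{BF}.

\begin{theorem}\label{thm:BFN}
If $\alpha,\beta\ge0$ and $m=\alpha+\beta\ge1$, then
$$
\sum_{n\ge0}P_q^{BM}\Bigl(\bigl(\Hilb n\bigr)^{T_{\alpha,\beta}\times\Gamma_m}\Bigr)t^n=\prod_{\substack{i\ge1\\ m\nmid i}}\frac1{1-t^i}\prod_{i\ge1}\frac1{1-qt^{mi}}.
$$
\end{theorem}

The corresponding identity for Young diagrams was studied further by Walsh and Warnaar \cite{WW}, and Vidalis \cite{Vid} gave a combinatorial proof that refines it by cores. Fixed loci of finite groups were studied in \cite{GLM,BG}. In all these works the acting group is reductive, so that its fixed locus in $\Hilb n$ is smooth. For a general vector field the zero locus is singular and need not carry a torus action. We show that there is nevertheless a product formula for every vector field.

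We fix the following data:
\begin{itemize}
\item a polynomial vector field $v$ on $\C^2$;
\item a finite subgroup $G\subset GL_2(\C)$ preserving $v$;
\item a $G$-invariant closed subset $Z$ of the zero set of $v$, with $0\in Z$.
\end{itemize}
Let $H_n=H_n(G,v,Z)\subset\Hilb n$ be the variety of $G$-invariant ideals $I$ such that $v(I)\subset I$ and $\C[x,y]/I$ is supported in $Z$. If $Z=\{0\}$, then $H_n$ is projective and depends only on a finite jet of $v$. In this case we also allow $v$ to be formal.

We write $e(X)\in\Z[z,\bar z]$ for the Hodge--Deligne polynomial of a variety $X$ and put $q=z\bar z$. If $X$ has a cell decomposition, then $e(X)=P_q^{BM}(X)$. Infinite products are written as
$$
\Exp\Bigl(\sum c_{a,b,i}\,z^a\bar z^bt^i\Bigr)=\prod\bigl(1-z^a\bar z^bt^i\bigr)^{-c_{a,b,i}}.
$$

Consider the $1$-form $\theta=\iota_v(dx\wedge dy)$. For an arc $\phi(\tau)\in\C[[\tau]]^2$ with $\phi(0)\in Z$ define $W_i(\phi)$ by
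$$
\phi^*\theta=\sum_{i\ge1}W_i(\phi)\,\tau^{i-1}d\tau .
$$
Since $\theta$ vanishes at $\phi(0)$, the number $W_i(\phi)$ depends only on $\phi$ modulo $\tau^i$.

Put $d=|G|$ and $\varepsilon=\exp(2\pi\sqrt{-1}/d)$. Suppose that $i\ge1$, $g\in G$ and $\det g=\varepsilon^i$. Write the eigenvalues of $g$ as $\varepsilon^{w_1},\varepsilon^{w_2}$ with $1\le w_1,w_2\le d$, and set
\begin{gather*}
N_{i,g}=1+\frac{i-w_1-w_2}{d},\\
V_{i,g}=\bigl\{\phi=\phi_0+\phi_1\tau+\dots+\phi_{i-1}\tau^{i-1}\bigm|\phi_j\in\C^2,\ \phi_0\in Z,\ \phi(\varepsilon\tau)=g\phi(\tau)\bigr\}.
\end{gather*}
Each of the classes $w_1,w_2$ modulo $d$ has exactly $N_{i,g}$ representatives in $\{1,\dots,i-1\}$, so $V_{i,g}\cong Z^g\times\C^{2N_{i,g}}$. Let $V^0_{i,g}$ and $V^*_{i,g}$ be the parts of $V_{i,g}$ where $W_i=0$ and $W_i\ne0$. Both are preserved by the centralizer $C_g$ of $g$ in $G$. Define
\begin{equation}\label{eq:a}
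a_i=\sum_{[g]:\ \det g=\varepsilon^i}q^{-N_{i,g}}\left(e(V^0_{i,g}/C_g)-\frac{e(V^*_{i,g}/C_g)}{q-1}\right),
\end{equation}
where the sum runs over conjugacy classes of $G$. We will see that the division by $q-1$ is exact.

Finally, let $\Gamma=G\cap SL_2(\C)$. We call an ideal a \emph{core} if it is an isolated point of $(\Hilb n)^\Gamma$ for some $n\ge0$. Let $c_G(t)$ be the series counting the $G$-invariant cores by colength. It does not depend on $v$ or $Z$, and it equals $1$ if $\Gamma$ is trivial. If $G$ is diagonal and $\Gamma=\Gamma_m$, the cores are the monomial ideals of the $m$-core partitions, and $c_G(t)=\prod_{i\ge1}(1-t^{mi})^m/(1-t^i)$, cf.~\cite{GLM}.

Our main result is the following.

\begin{theorem}\label{thm:main}
For all $G$, $v$ and $Z$ as above,
\begin{equation}\label{eq:main}
\sum_{n\ge0}e\bigl(H_n(G,v,Z)\bigr)\,t^n=c_G(t)\,\Exp\Bigl(\sum_{i\ge1}a_it^i\Bigr).
\end{equation}
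\end{theorem}

For trivial $G$ and $Z=\{0\}$, the exponent $a_i$ is thus determined by the single equation $W_i=0$ in $\C^{2i-2}$.

To recover Theorem~\ref{thm:BFN}, take $G=\Gamma_m$ and $v=\alpha x\partial_x+\beta y\partial_y$, and let $Z$ be the zero set of $v$. The varieties $H_n$ then have cell decompositions \cite{BFN}. Only $i=ml$ contributes, and for $\phi_j=(x_j,y_j)$ we have
$$
W_{ml}=m\sum_{0<j<ml}(\alpha l-j)\,x_jy_{ml-j}.
$$
The quotients by $G$ do not change $e$, because $G$ acts through the connected group $\{(t,t^{-1})\}$. If the restriction of this quadratic form to $V_{ml,g}$ has rank $2\rho$, then $g$ contributes $e(Z^g)q^{N_{ml,g}-\rho}$ to \eqref{eq:a}. Exactly one element contributes $q$: it is $\mathrm{diag}(\varepsilon^{\alpha l},\varepsilon^{-\alpha l})$ if $\alpha\beta>0$, and the identity if $\alpha\beta=0$. The others contribute $1$. Hence $a_{ml}=q+m-1$, which gives Theorem~\ref{thm:BFN}.

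\begin{corollary}\label{cor:aut}
Let $\gamma$ be any automorphism of the $\C$-algebra $\C[[x,y]]$. In suitable formal coordinates there are a finite diagonal group $G$ and a $G$-invariant formal vector field $v$ such that, for all $n$, the variety of $\gamma$-invariant ideals of colength $n$ is $H_n(G,v,\{0\})$. Hence the Hodge--Deligne polynomials of these varieties are generated by the infinite product \eqref{eq:main}.
\end{corollary}

\begin{proof}
The Jordan decompositions on the algebras $\C[x,y]/(x,y)^n$ give $\gamma=\gamma_s\exp(w)$. Here $\gamma_s$ is diagonal in suitable coordinates, and $w$ is a vector field that commutes with $\gamma_s$ and is nilpotent on each of these algebras. Write the Zariski closure of $\langle\gamma_s\rangle$ as $G\times T$, with $G$ finite and $T$ a torus. Choose $w'\in\mathrm{Lie}\,T$ not tangent to a proper subtorus, and put $v=w'+w$. A subspace is invariant under an operator if and only if it is invariant under both of its Jordan components. So an ideal is $\gamma$-invariant if and only if it is invariant under $G$, $T$ and $w$, that is, under $G$ and $v$.
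\end{proof}

In the remaining statements $G$ is trivial, $Z=\{0\}$ and $v\ne0$, and we write $H_n(v)$ for $H_n$. The exponents $a_i$ can then be found in closed form.

Let $h\colon Y\to\C^2$ be a composition of point blow-ups over the origin, possibly the identity. Let $D$ be a formal divisor with simple normal crossings along $h^{-1}(0)$ that contains the exceptional curves and the curves where $h^*\theta$ vanishes. We call $(h,D)$ a \emph{reduction} of $v$ if every point of $h^{-1}(0)$ has formal coordinates in which one of the following holds:
\begin{enumerate}
\item[(a)] $D\subset\{xy=0\}$ and $h^*\theta=(\text{unit})\cdot x^{n_1}y^{n_2}dx$;
\item[(b)] $D=\{xy=0\}$ and $h^*\theta=x^{n_1}y^{n_2}(Ay\,dx+Bx\,dy)$, where $aA(0)+bB(0)\ne0$ for all integers $a,b\ge1$.
\end{enumerate}
A reduction exists by Seidenberg's theorem \cite{Sei} in its usual form adapted to a divisor, see \cite{CCD}; one includes in $D$ both formal separatrices at every singular point of the resulting foliation.

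For a component $C$ of $D$, let $M_C$ be the order of vanishing of $h^*\theta$ along $C$, increased by $1$ if $C$ is invariant for the foliation. Let $\kappa_C-1$ be the order of the Jacobian of $h$ along $C$. Let $C^\circ$ be the set of points of $C\cap h^{-1}(0)$ lying on no other component. Put
\begin{gather*}
F_C=\frac{(qt)^{M_C}}{q^{\kappa_C}-(qt)^{M_C}},\\
\Xi=\sum_{C\text{ invariant}}e(C^\circ)F_C+\frac{(q-1)t}{1-t}\sum_{C\text{ not invariant}}e(C^\circ)F_C+(q-1)\sum_{p\in C\cap C'}F_CF_{C'},
\end{gather*}
where the last sum runs over the double points of $D$.

\begin{theorem}\label{thm:closed}
For any reduction of $v$,
$$
\sum_{n\ge0}e\bigl(H_n(v)\bigr)\,t^n=\Exp\left(\frac{t-(1-t)\,\Xi}{1-qt}\right).
$$
In particular, every $e(H_n(v))$ is a polynomial in $q$.
\end{theorem}

\begin{corollary}\label{cor:examples}
{\rm(1)} For $k\ge2$,
$$
\sum_{n\ge0}e\bigl(H_n(y^{k-1}\partial_x)\bigr)\,t^n=\prod_{\substack{i\ge1\\ k\nmid i}}\frac1{1-q^{\,i-\lceil i/k\rceil}t^i}.
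$$
{\rm(2)} Let $f$ have an isolated critical point at the origin, with $f(0)=0$. Put $\Delta_f(t)=\det(1-t\mathsf M)$, where $\mathsf M$ is the monodromy on the first cohomology of the Milnor fibre. Then
$$
\sum_{n\ge0}\chi\bigl(H_n(f_y\partial_x-f_x\partial_y)\bigr)\,t^n=\prod_{j\ge1}\frac1{\Delta_f(t^j)}.
$$
\end{corollary}

\begin{proof}
In (1) take $h=\mathrm{id}$ and $D=\{y=0\}$. Then $\Xi=q^{k-1}t^k/(1-q^{k-1}t^k)$, and the argument of $\Exp$ is $(t+qt^2+\dots+q^{k-2}t^{k-1})/(1-q^{k-1}t^k)$.

In (2) we have $\theta=df$. An embedded resolution of the curve $f=0$ is a reduction, all its components are invariant, and $M_C=\ord_C(f\circ h)$. At $q=1$ the theorem gives $\prod_j(1-t^j)^{-1}\prod_C(1-t^{jM_C})^{\chi(C^\circ)}$. It remains to apply A'Campo's formula $\prod_C(1-t^{M_C})^{\chi(C^\circ)}=(1-t)/\Delta_f(t)$, see \cite{AC}.
\end{proof}

One would like these products to give the Betti numbers themselves, as in Theorem~\ref{thm:BFN}. In general this is false.

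\begin{proposition}\label{prop:odd}
Let $v=xy(x\partial_x-y\partial_y)$. For infinitely many $n$ the polynomial $e(H_n(v))$ has a negative coefficient, and so $H_n(v)$ has cohomology in an odd degree.
\end{proposition}

We do not know whether Corollary~\ref{cor:examples}(1) holds for Poincar\'e polynomials. Also, our proof goes through finite fields and does not give an identity in the Grothendieck ring of varieties.

The proof of Theorem~\ref{thm:main} has two steps. First, the symplectic form turns the induced vector field into a $1$-form, and we write the number of its zeros as an oscillating integral over arcs in the Hilbert scheme. Second, almost every arc is a configuration of distinct points over a local field, and the phase is a sum over these points. Therefore the integral factorizes.

Several ingredients are borrowed. Detecting zeros by a character sum along the fibres of a vector bundle is the dimensional reduction of \cite{BBS}. The pairing of weights by the symplectic form is the argument of \cite{BFN}, which goes back to \cite[Proposition~5.7]{Nak2}. Twisted arcs are those of the motivic McKay correspondence \cite{DL2}. Integrals without a phase on Hilbert schemes were related to mass formulas for \'etale algebras by Wood and Yasuda \cite{WY}, and were computed for surfaces over a valued field by Pagano \cite{Pag}.

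\subsection{\it Organization of the paper}

Section~\ref{sec:prelim} collects the facts about point counting and integration that we use. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Theorem~\ref{thm:closed} and Proposition~\ref{prop:odd} are proved in Section~\ref{sec:closed}.

\section{POINT COUNTING AND INTEGRATION OVER LOCAL FIELDS}\label{sec:prelim}

Throughout, $\F$ is a finite field with $Q$ elements, $\Fr$ is the Frobenius automorphism of $\overline\F$ over $\F$, and $\psi\colon\F\to\C^*$ is a nontrivial additive character. We put $K=\F((s))$.

\subsection{\it Hodge--Deligne polynomials}

The polynomial $e(X)=\sum(-1)^jh^{a,b}(H^j_c(X))z^a\bar z^b$ defines a homomorphism on the Grothendieck ring of complex varieties. It sends the class $\LL$ of the affine line to $q$. We use the following theorem of Katz \cite[Theorem~6.1.2]{Katz}.

\begin{theorem}\label{thm:Katz}
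Suppose that two integer combinations of complex varieties have models over a finitely generated ring $\Lambda\subset\C$, and that the models have the same number of $\F$-points for every homomorphism from $\Lambda$ to a finite field $\F$. Then the two combinations have the same Hodge--Deligne polynomial.
\end{theorem}

For a quasiprojective variety $X$ let $\zeta_X(t)=\sum_n[S^nX]t^n$ be the series of its symmetric powers. Over $\C$ (see \cite{Che}) and over $\F$, respectively,
\begin{equation}\label{eq:zeta}
e(\zeta_X(t))=\Exp(e(X)t),\qquad\#\zeta_X(t)=\exp\sum_{f\ge1}\#X(\F_{Q^f})\frac{t^f}f.
\end{equation}
If a finite group $C$ acts on $X$ over $\F$, then counting the $\Fr$-stable orbits gives
\begin{equation}\label{eq:Burnside}
\#(X/C)(\F)=\frac1{|C|}\sum_{h\in C}\#\{p\in X(\overline\F)\mid\Fr p=hp\}.
\end{equation}

\subsection{\it Measures and tame extensions}

A form $\eta$ of top degree on a smooth variety $X$ over a local field $L$ defines a measure $|\eta|$ on $X(L)$, see \cite{Igu}. We normalize the Haar measure so that $\mathcal O_L$ has volume $1$. These measures are compatible with pull-back by \'etale maps, and subvarieties of smaller dimension have measure zero.

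Let $j$ be prime to $Q$. For $c\in\F_{Q^f}^*$ let $L_c=\F_{Q^f}((\varpi))$ be the extension of $K$ with $s=c\varpi^j$. Its discriminant has absolute value $Q^{-f(j-1)}$. For any function $\mathcal I$ on the isomorphism classes of extensions $L/K$ with ramification index $j$ and residue degree $f$ we have
\begin{equation}\label{eq:mass}
\sum_L\frac{\mathcal I(L)}{\#\Aut(L/K)}=\frac1{f(Q^f-1)}\sum_{c\in\F_{Q^f}^*}\mathcal I(L_c).
\end{equation}
Indeed, the residue field of $L$ has $f$ identifications with $\F_{Q^f}$ over $\F$. By Hensel's lemma, $L$ has $Q^f-1$ uniformizers $\varpi$ for which $s/\varpi^j$ is a constant. The group $\Aut(L/K)$ acts freely on these $f(Q^f-1)$ choices, and the orbits correspond to the elements $c$ with $L_c\cong L$.

\subsection{\it Twisting}\label{sub:twist}

Let $r$ divide $Q-1$, and let $K'=\F((\sigma))$ with $\sigma^r=s$. Let $X$ be a smooth quasiprojective $\F$-variety with an action of the group $\mu_r$ of $r$-th roots of unity. Put
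$$
\widetilde X=(X\times\Spec K')/\mu_r,
$$
where $\zeta\in\mu_r$ multiplies $\sigma$ by $\zeta$. This is a smooth $K$-variety, and
$$
\widetilde X(K)=\{\gamma\in X(K')\mid\gamma(\zeta\sigma)=\zeta\cdot\gamma(\sigma)\text{ for all }\zeta\in\mu_r\}.
$$

Suppose that a $2$-form $\Omega$ and a $1$-form $\Theta$ on $X$ satisfy $\zeta^*\Omega=\zeta\Omega$ and $\zeta^*\Theta=\zeta\Theta$. Then $\Omega/\sigma$ and $\Theta/\sigma$ descend to forms $\widetilde\Omega$ and $\widetilde\Theta$ on $\widetilde X$. We regard $\widetilde\Omega$ as a form relative to $K$, but $\widetilde\Theta$ as a form relative to $\F$. Thus, for a finite \'etale $K$-algebra $L$ and $P\in\widetilde X(L)$, the pull-back $P^*\widetilde\Theta$ lies in $\Omega^1_{L/\F}=L\,ds$. Define the \emph{phase} of $P$ by
$$
\Phi(P)=\Res_{s=0}\Tr_{L/K}P^*\widetilde\Theta\in\F.
$$
If $L=\F_{Q^f}((\varpi))$, then $\Phi(P)=\Tr_{\F_{Q^f}/\F}\Res_{\varpi=0}P^*\widetilde\Theta$, since residues commute with traces.

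\section{PROOF OF THEOREM \ref{thm:main}}\label{sec:main}

Put $m=|\Gamma|$ and $r=d/m$. The determinant identifies $G/\Gamma$ with $\mu_r$, so $a_i=0$ unless $m\mid i$. We fix $n_0$ and prove \eqref{eq:main} modulo $t^{n_0+1}$. If $v$ is formal, we may therefore truncate it and assume that it is polynomial.

We first recall the components of the $\Gamma$-fixed locus. For an element $\rho$ of the representation ring of $\Gamma$, put $l(\rho)=\rho_0-\frac12(\rho,\rho)$. Here $\rho_0$ is the multiplicity of the trivial representation, and $(\ ,\ )$ is the affine Cartan form of the McKay graph. The $\Gamma$-invariant ideals $I$ with $\C[x,y]/I\cong\rho$ form a quiver variety. It is nonempty if and only if $l(\rho)\ge0$, and then it is smooth and connected of dimension $2l(\rho)$; see \cite{Nak2,Nak3,CB}, and also \cite{BG}. Adding the regular representation increases $l(\rho)$ by $1$. So the components are labelled by pairs $(J,l)$, where $J$ is a core and $l\ge0$. The component $M_{J,l}$ has dimension $2l$, and the colength of its ideals exceeds that of $J$ by $ml$.

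Let $S=(\C^2\setminus0)/\Gamma$, and let $\Conf_l(S)$ be the variety of $l$-element subsets of $S$. A core is fixed by the scalars, so it is supported at the origin. Adding $l$ free orbits to it gives an injective morphism $\Conf_l(S)\to M_{J,l}$ of smooth varieties of the same dimension. This is an open embedding with dense image.

An element $g\in G$ maps $M_{J,l}$ to $M_{gJ,l}$. Hence $H_n$ meets only the components with $G$-invariant $J$. Let $M=M_{J,l}$ be such a component; the group $\mu_r$ acts on it. The symplectic form of the Hilbert scheme and the vector field induced by $v$ are $\Gamma$-invariant. So the form restricts to a symplectic form on $M$, and the field is tangent to $M$. Let $\Omega$ be the restricted form divided by $m$, and let $\Theta$ be its contraction with the field. Then:
\begin{itemize}
\item $\zeta^*\Omega=\zeta\Omega$ and $\zeta^*\Theta=\zeta\Theta$ for $\zeta\in\mu_r$;
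\item the part $H_{J,l}$ of $H_n$ lying in $M$ consists of the $\mu_r$-fixed points that are supported in $Z$ and at which $\Theta$ vanishes;
\item on ordered configurations of distinct points of $S$,
\begin{equation}\label{eq:additive}
\Omega=\sum_{a=1}^l\mathrm{pr}_a^*\omega,\qquad\Theta=\sum_{a=1}^l\mathrm{pr}_a^*\theta,
\end{equation}
where $\omega=dx\wedge dy$ and $\theta$ are regarded as forms on $S$.
\end{itemize}

Only finitely many varieties, maps and forms are involved modulo $t^{n_0+1}$. We spread them out, with the properties just listed, over a finitely generated ring $\Lambda\subset\C$ containing $\varepsilon$ and $1/(d\cdot n_0!)$. Take any homomorphism $\Lambda\to\F$ and keep the same notation for the reductions. Then $Q\equiv1\pmod d$, and the characteristic of $\F$ exceeds $n_0$.

Apply Section~\ref{sub:twist} to $(M,\Omega,\Theta)$ and to $(S,\omega,\theta)$. Let $B_{J,l}\subset\widetilde M(K)$ consist of those $\gamma$ that lie in $M(\F[[\sigma]])$ and for which $\gamma(0)$ is supported in $Z$. Put
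$$
\mathcal I_{J,l}=\int_{B_{J,l}}\psi(\Phi(\gamma))\,|\widetilde\Omega^{\,l}|.
$$
A point of $\widetilde S$ over the separable closure $K^{\rm sep}$ is a $G$-orbit of pairs
\begin{equation}\label{eq:pairs}
(\phi,\sigma'),\qquad\phi\in(K^{\rm sep})^2\setminus0,\quad(\sigma')^r=s,
\end{equation}
for the action $g(\phi,\sigma')=(g\phi,\det(g)\sigma')$. This action is free. For a finite separable extension $L/K$, let $B(L)\subset\widetilde S(L)$ consist of the points for which $\phi$ is integral and reduces to a point of $Z$. Put
$$
\mathcal I(L)=\int_{B(L)}\psi(\Phi(P))\,|\widetilde\omega|,
$$
where the measure is taken over $L$. Finally, let $a_i(\F)$ be the number obtained from \eqref{eq:a} by replacing $q$ with $Q$ and $e$ with the number of $\F$-points.

The theorem follows from three lemmas, in which $l,j\le n_0/m$.

\begin{lemma}\label{lem:count}
We have $\#H_{J,l}(\F)=Q^l\,\mathcal I_{J,l}$.
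\end{lemma}

\begin{lemma}\label{lem:factor}
The integral $\mathcal I_{J,l}$ is the coefficient of $T^l$ in
$$
\exp\sum_L\frac{|\disc(L/K)|}{\#\Aut(L/K)}\,\mathcal I(L)\,T^{[L:K]},
$$
where $L$ runs over the isomorphism classes of field extensions of $K$ of degree at most $n_0/m$.
\end{lemma}

\begin{lemma}\label{lem:one}
For the extensions $L_c$ with ramification index $j$ and residue degree $1$,
$$
\frac Q{Q-1}\sum_{c\in\F^*}\mathcal I(L_c)=a_{mj}(\F).
$$
\end{lemma}

Let us deduce the theorem. For extensions of residue degree $f$, we apply Lemma~\ref{lem:one} over $\F_{Q^f}$ with the character $\psi\circ\Tr_{\F_{Q^f}/\F}$. Put $T=Qt^m$ in Lemma~\ref{lem:factor}. By \eqref{eq:mass}, the extensions with given $j$ and $f$ contribute
$$
(Qt^m)^{jf}\,\frac{Q^{-f(j-1)}}{f(Q^f-1)}\sum_c\mathcal I(L_c)=a_{mj}(\F_{Q^f})\frac{t^{mjf}}f
$$
to the exponent. This does not depend on $J$. Summing over the $G$-invariant cores and using Lemma~\ref{lem:count}, we obtain
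\begin{equation}\label{eq:counts}
\sum_n\#H_n(\F)\,t^n\equiv c_G(t)\exp\sum_{i,f}a_i(\F_{Q^f})\frac{t^{if}}f\pmod{t^{n_0+1}}.
\end{equation}

The group $\mathbb G_m$ acts on $V_{i,g}$ by rescaling $\tau$, and $W_i$ has weight $i$. So the action on the affine variety $V^*_{i,g}/C_g$ has finite stabilizers. Let $U_{i,g}$ be the quotient. The fibre over an $\F$-point of $U_{i,g}$ is a single orbit, so by Lang's theorem it has $Q-1$ rational points. Thus $\#(V^*_{i,g}/C_g)(\F)=(Q-1)\#U_{i,g}(\F)$, and Theorem~\ref{thm:Katz} gives $e(V^*_{i,g}/C_g)=(q-1)e(U_{i,g})$.

Now consider the series
$$
c_G(t)\prod_{i\ge1}\ \prod_{[g]:\ \det g=\varepsilon^i}\frac{\zeta_{V^0_{i,g}/C_g}(\LL^{-N_{i,g}}t^i)}{\zeta_{U_{i,g}}(\LL^{-N_{i,g}}t^i)}.
$$
By \eqref{eq:zeta}, its point count is the right-hand side of \eqref{eq:counts}, and its image under $e$ is the right-hand side of \eqref{eq:main}. After multiplying by a power of $\LL$, we can apply Theorem~\ref{thm:Katz} to $[H_n]$ and the coefficient of $t^n$ in this series, for each $n\le n_0$. This gives \eqref{eq:main}. It remains to prove the lemmas.

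\begin{proof}[Proof of Lemma \ref{lem:count}]
For $\gamma\in B_{J,l}$, the point $p=\gamma(0)\in M(\F)$ is fixed by $\mu_r$ and supported in $Z$. Fix any point $p$ with these two properties. Choose local coordinates $x_1,\dots,x_{2l}$ centred at $p$ such that $\zeta^*x_a=\zeta^{w_a}x_a$, where $1\le w_a\le r$. The points $\gamma\in B_{J,l}$ with $\gamma(0)=p$ are given by
$$
x_a=\sigma^{w_a}u_a,\qquad(u_1,\dots,u_{2l})\in\F[[s]]^{2l}.
$$

Since $\zeta^*\Omega=\zeta\Omega$, the form $\Omega$ pairs the subspaces of $T_pM$ of weights $w$ and $r+1-w$ perfectly. Hence $\sum w_a=l(r+1)$. Up to a unit, $\widetilde\Omega^{\,l}$ therefore equals
$$
\sigma^{\sum w_a-l}\,du_1\wedge\dots\wedge du_{2l}=s^l\,du_1\wedge\dots\wedge du_{2l}.
$$
So the measure is $Q^{-l}$ times the Haar measure, whatever the point $p$ is.

Write $\Theta=\sum\Theta_a\,dx_a$. Since $\zeta^*\Theta=\zeta\Theta$, we have $\Theta_a(p)=0$ unless $w_a=1$. Moreover,
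$$
r\,\Phi(\gamma)=\Res_{\sigma=0}\frac{\gamma^*\Theta}\sigma=\sum_{a:\ w_a=1}\Theta_a(p)\,u_a(0).
$$
This linear function of the $u_a(0)$ vanishes identically if and only if $\Theta(p)=0$. So the integral over the arcs through $p$ is $Q^{-l}$ if $\Theta(p)=0$, and is $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:factor}]
The twist of $\Conf_l(S)$ is $\Conf_l(\widetilde S)$, and its complement in $\widetilde M$ has smaller dimension. So we may integrate over $B_{J,l}\cap\Conf_l(\widetilde S)(K)$.

A $K$-point $\gamma$ of $\Conf_l(\widetilde S)$ is the image of a closed embedding $P\colon\Spec L\to\widetilde S$, where $L=\prod L_a$ is an \'etale $K$-algebra of degree $l$ with field factors $L_a$. The algebra $L$ is determined up to isomorphism, and $P$ up to the free action of $\Aut(L/K)$. The closed embeddings form an open subset of $\widetilde S(L)=\prod\widetilde S(L_a)$ whose complement has measure zero. The map $P\mapsto\gamma$ is a local isomorphism of $K$-analytic manifolds, because over $K^{\rm sep}$ it is the \'etale map that forgets the ordering of a configuration. We compare the domains, the phases and the measures under this map.

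The Hilbert--Chow morphism is proper. Hence $\gamma$ extends over $\F[[\sigma]]$ if and only if all the geometric points of the corresponding subscheme of the plane are integral. The support of $\gamma(0)$ then consists of their reductions. The core is supported at $0\in Z$. Therefore $\gamma\in B_{J,l}$ if and only if $P=(P_a)\in\prod B(L_a)$.

By \eqref{eq:additive} applied over $K^{\rm sep}$, we have $\gamma^*\widetilde\Theta=\Tr_{L/K}P^*\widetilde\theta$. Hence $\Phi(\gamma)=\sum_a\Phi(P_a)$.

In the same way $\widetilde\Omega$ pulls back to $\Tr_{L/K}\widetilde\omega$. Write $\widetilde\omega=\lambda\,du\wedge du'$ in local $L$-valued coordinates, and expand $u$ and $u'$ in a basis $b_1,\dots,b_l$ of $\mathcal O_L$ over $\mathcal O_K$. The Pfaffian of $\Tr_{L/K}\widetilde\omega$ is
$$
\pm\det\bigl(\Tr_{L/K}(\lambda b_ab_{a'})\bigr)_{a,a'}=\pm N_{L/K}(\lambda)\disc(L/K).
$$
Since $l!$ is a unit, $|\widetilde\Omega^{\,l}|$ pulls back to $|\disc(L/K)|$ times the product of the measures $|\widetilde\omega|$ on the $\widetilde S(L_a)$.

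We conclude that
$$
\mathcal I_{J,l}=\sum_{[L:K]=l}\frac1{\#\Aut(L/K)}\prod_a|\disc(L_a/K)|\,\mathcal I(L_a),
$$
where the sum runs over the isomorphism classes of \'etale algebras. A field $L'$ that occurs $k$ times among the $L_a$ contributes the factor $k!\,(\#\Aut(L'/K))^k$ to $\#\Aut(L/K)$. So this sum is the stated coefficient of the exponential.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:one}]
Put $i=mj$ and choose $\tau$ with $\tau^d=\varpi$. Let $(\phi,\sigma')$ be a pair \eqref{eq:pairs} representing a point of $\widetilde S(L_c)$. Its $G$-orbit is free and Galois stable, so the Galois action on the pair is given by a homomorphism from the absolute Galois group of $L_c$ to $G$.

This homomorphism is tame, because $d$ is prime to $Q$. Conjugation by a Frobenius element raises the tame inertia to the power $Q$, and $Q\equiv1\pmod d$. So the image is abelian, of exponent dividing $d$. By Kummer theory the pair is defined over $\F_{Q^d}((\tau))$. The Galois group of this field over $L_c$ is generated by $\tau\mapsto\varepsilon\tau$ and by $\Fr$, acting on the coefficients. These generators act on the pair as uniquely determined commuting elements $g,h\in G$. Since $(\sigma')^r=c\tau^{dj}$, we also have $\sigma'=b\tau^i$ with $b^r=c$.

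It follows that the pairs lying over the points of $\coprod_cB(L_c)$ correspond bijectively to the following data:
\begin{itemize}
\item commuting elements $g,h\in G$ with $\det g=\varepsilon^i$;
\item an element $b\in\overline\F^{\,*}$ with $b^{Q-1}=\det h$;
\item a nonzero $\phi\in\overline\F[[\tau]]^2$ with $\phi(0)\in Z$, $\phi(\varepsilon\tau)=g\phi(\tau)$ and $\Fr\phi=h\phi$.
\end{itemize}
Here $c=b^r$, which automatically belongs to $\F^*$. Exactly $d$ pairs lie over each point.

Fix $g$, $h$, $b$ and $\phi(0)$. Let $w_1,w_2$ and $N=N_{i,g}$ be as in the Introduction. Hilbert's Theorem~90, applied to $h^{-1}\Fr$ on the eigenspaces of $g$, gives a basis $\xi_1,\xi_2$ of $\overline\F^{\,2}$ with $g\xi_a=\varepsilon^{w_a}\xi_a$ and $\Fr\xi_a=h\xi_a$. The arcs in question are
$$
\phi=\phi(0)+\tau^{w_1}u_1\xi_1+\tau^{w_2}u_2\xi_2,\qquad u_1,u_2\in\F[[\varpi]].
$$
The excluded arc $\phi=0$ has measure zero. In these coordinates $\widetilde\omega=\omega/(b\tau^i)$ is a nonzero constant times
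$$
\tau^{w_1+w_2-i}\,du_1\wedge du_2=\varpi^{1-N}du_1\wedge du_2.
$$
So the measure is $Q^{N-1}$ times the Haar measure. Prescribing $\phi$ modulo $\tau^i$ fixes the first $N$ coefficients of both $u_1$ and $u_2$, and hence defines a set of measure $Q^{-N-1}$. On this set the phase is constant:
$$
\Phi=\frac1d\Res_{\tau=0}\frac{\phi^*\theta}{b\tau^i}=\frac{W_i(\phi)}{d\cdot b}.
$$
Therefore
$$
\frac Q{Q-1}\sum_c\mathcal I(L_c)=\frac1d\sum_{g,h}Q^{-N_{i,g}}\sum_{\substack{\phi\in V_{i,g}(\overline\F)\\ \Fr\phi=h\phi}}\ \frac1{Q-1}\sum_b\psi\Bigl(\frac{W_i(\phi)}{d\cdot b}\Bigr).
$$
For fixed $h$ the admissible $b$ form a coset of $\F^*$. So the average over $b$ equals $1$ if $W_i(\phi)=0$, and equals $-1/(Q-1)$ otherwise. Finally, $\frac1d\sum_{g,h}=\sum_{[g]}\frac1{|C_g|}\sum_{h\in C_g}$. By \eqref{eq:Burnside} the right-hand side is $a_i(\F)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

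\section{PROOFS OF THEOREM \ref{thm:closed} AND PROPOSITION \ref{prop:odd}}\label{sec:closed}

We return to the complex numbers, with $G$ trivial and $Z=\{0\}$. For an arc $\phi$ through the origin, let $\nu(\phi)$ be the least $i$ with $W_i(\phi)\ne0$, or $\infty$ if there is none. Let $\mu$ be the Hodge--Deligne realization of the motivic measure on arcs \cite{DL1}, normalized so that the arcs through a given point have total measure $1$. Put
$$
\mathcal Z(T)=\sum_{i\ge1}\mu(\nu=i)\,T^i.
$$
Theorem~\ref{thm:closed} follows from Theorem~\ref{thm:main} and the next two lemmas.

\begin{lemma}\label{lem:order}
We have
$$
\sum_{i\ge1}a_it^i=\frac1{1-qt}\left(t-\frac{1-t}{q-1}\,\mathcal Z(qt)\right).
$$
\end{lemma}

\begin{lemma}\label{lem:resolution}
For any reduction of $v$ we have $\mathcal Z(qt)=(q-1)\,\Xi$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:order}]
Write $V=V_{i,1}\cong\C^{2i-2}$. Let $e_<$, $e_=$ and $e_>$ be the Hodge--Deligne polynomials of the parts of $V$ where $\nu<i$, $\nu=i$ and $\nu>i$. For $c\in\C^{i-1}$ consider the change of parameter
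$$
\rho_c(\tau)=\tau(1+c_1\tau+\dots+c_{i-1}\tau^{i-1})^{-1/i}.
$$
The map $(\phi,c)\mapsto(\phi\circ\rho_c^{-1}\bmod\tau^i,\,c)$ is an automorphism of $V\times\C^{i-1}$, and
$$
W_i(\phi\circ\rho_c^{-1})=\Res_{\tau=0}\rho_c(\tau)^{-i}\phi^*\theta=W_i(\phi)+c_1W_{i-1}(\phi)+\dots+c_{i-1}W_1(\phi).
$$
For fixed $\phi$, the set of $c$ for which this expression vanishes is a hyperplane if $\nu<i$, is empty if $\nu=i$, and is all of $\C^{i-1}$ if $\nu>i$. Hence
$$
e(V^0_{i,1})=e_>+q^{-1}e_<,\qquad e(V^*_{i,1})=e_=+(1-q^{-1})e_<.
$$
The terms with $e_<$ cancel in \eqref{eq:a}, and we get
$$
a_i=q^{1-i}\Bigl(e_>-\frac{e_=}{q-1}\Bigr)=q^{i-1}\Bigl(\mu(\nu>i)-\frac{\mu(\nu=i)}{q-1}\Bigr).
$$
The lemma follows, since $\sum_{i\ge1}\mu(\nu>i)T^i=(T-\mathcal Z(T))/(1-T)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:resolution}]
This is the usual computation of a motivic zeta function on a resolution. By the change of variables formula \cite{DL1}, $\mathcal Z(T)$ is the integral of $T^\nu q^{-\ord\mathrm{Jac}\,h}$ over the arcs in $Y$ centred on $h^{-1}(0)$.

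Take a point $p\in h^{-1}(0)$ with coordinates as in (a) or (b). The arcs through $p$ with $\ord x=a\ge1$ and $\ord y=b\ge1$ have measure $(q-1)^2q^{-a-b}$. On them
$$
\nu=M_1a+M_2b,\qquad\ord\mathrm{Jac}\,h=(\kappa_1-1)a+(\kappa_2-1)b,
$$
where $\kappa_1-1$ and $\kappa_2-1$ are the orders of the Jacobian along $x=0$ and $y=0$. In case (a) we have $(M_1,M_2)=(n_1+1,n_2)$. In case (b) we have $(M_1,M_2)=(n_1+1,n_2+1)$, because the leading coefficient of the pulled back form is a nonzero multiple of $aA(0)+bB(0)$. Summing over $a$ and $b$, we see that $p$ contributes
$$
(q-1)^2\,\frac{(qt)^{M_1}}{q^{\kappa_1}-(qt)^{M_1}}\cdot\frac{(qt)^{M_2}}{q^{\kappa_2}-(qt)^{M_2}}
$$
to $\mathcal Z(qt)$.

An axis lying in a component $C$ of $D$ gives the factor $F_C$. If $p\in C^\circ$ and $C$ is invariant, the other axis has $(M,\kappa)=(0,1)$ and gives $1/(q-1)$. If $p\in C^\circ$ and $C$ is not invariant, the other axis is a leaf, has $(M,\kappa)=(1,1)$ and gives $t/(1-t)$.

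These descriptions are uniform along $C^\circ$. For invariant $C$, the function $\nu$ is $M_C$ times the order of contact with $C$. For the other components, the leaves define a retraction of the formal neighbourhood of $C^\circ$ onto $C^\circ$, which supplies the coordinate $x$. So integration over $C^\circ$ multiplies the contribution of one point by $e(C^\circ)$, and the total is $(q-1)\Xi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:odd}]
Here $\theta=xy(y\,dx+x\,dy)$. So $h=\mathrm{id}$ and $D=\{xy=0\}$ form a reduction, with $\Xi=(q-1)q^2t^4/(1-qt^2)^2$. By Theorem~\ref{thm:closed}, the series $\mathcal H(q,t)=\sum e(H_n(v))t^n$ equals $\exp\sum_{k\ge1}A(q^k,t^k)/k$, where
$$
A(q,t)=\frac{t+qt^2}{1-qt^2}+\frac{(q-1)qt^3}{(1-qt^2)^2}.
$$
For $|q|=1$ and $|t|<1$ we have $|A(q,t)|\le3|t|/(1-|t|)^2$, so the series converges there.

Suppose that all but finitely many of the $e(H_n(v))$ have non-negative coefficients. Then for $|q|=1$, $|t|=\exp(-\delta)$ and $\delta\to0^+$,
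\begin{equation}\label{eq:bound}
|\mathcal H(q,t)|\le\mathcal H(1,|t|)+O(1)=\prod_{i\ge1}\frac1{1-|t|^i}+O(1)\le\exp O(1/\delta).
\end{equation}
Write $\mathrm i=\sqrt{-1}$, and take $t=\mathrm i\exp(-\delta)$ and $q=-\exp(2\mathrm i\delta)$. Then $qt^2=\exp(-2(1-\mathrm i)\delta)$. As $\delta\to0^+$, the quantity $\delta^2A(q^k,t^k)$ tends to $\mathrm i^{k-1}/(4k^2)$ for odd $k$ and to $0$ for even $k$. By the estimate above, its absolute value is at most $3/k^2$. Dominated convergence gives
$$
\delta^2\log|\mathcal H(q,t)|\longrightarrow\frac14\Bigl(1-\frac1{3^3}+\frac1{5^3}-\dots\Bigr)>0,
$$
which contradicts \eqref{eq:bound}. Finally, a negative coefficient of $e(X)$ can only come from cohomology of odd degree.
\end{proof}

\end{document}
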